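\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbf{k}}

\begin{document}

\title[Keane's conjecture and the Kolakoski sequence]
{On the complexity of the Kolakoski sequence:\\ Keane's conjecture versus automata and morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether the Kolakoski sequence can be generated by a finite automaton or by a morphism. We relate this problem to Keane's conjecture, which predicts that both letters of the sequence have frequency $1/2$. We prove that the sequence is not automatic as soon as its letter frequencies exist, whatever their values. Under Keane's conjecture, it is not morphic, it is not produced by a deterministic pushdown automaton, and its factor complexity is not linear. Without any hypothesis, we show that it is not generated by a primitive morphism whose dominant eigenvalue is an integer or a Pisot number. The unconditional problem remains open in general.
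\end{abstract}

\maketitle

\section{Introduction}

Few infinite words are as easy to define, and as hard to study, as
$$
\K = 1\,22\,11\,2\,1\,22\,1\,22\,11\,2\,11\,22\,1\,2\,11\,2\,1\,22\,11\cdots .
$$
The lengths of its successive runs are $1,2,2,1,1,2,1,\ldots$, and they spell out $\K$ again. This word goes back to Oldenburger \cite{Ol} and is usually named after Kolakoski \cite{Ko}. The best known question about it was raised by Keane \cite{Ke}.

\medskip
\noindent{\bf Keane's conjecture.} ---
\emph{Both letters occur in $\K$ with frequency $1/2$.}
\medskip

Even the existence of the frequencies is unknown (see \cite{MWW} for a recent account). A second question is of a computational nature. Most of the classical self-generating words are \emph{morphic}: they are obtained by iterating a morphism and then renaming the letters. Among these, the \emph{automatic} ones are those whose $n$-th term can be computed from the digits of $n$ by a finite automaton. The Kolakoski sequence has long been expected to belong to neither class (see \cite{AMF,ASY,CH}).

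\medskip
\noindent{\bf Problem K.} ---
\emph{Is the Kolakoski sequence automatic? Is it morphic?}
\medskip

Culik, Karhum\"aki, and Lepist\"o \cite{CKL} proved that $\K$ cannot be obtained by iterating a morphism on $\{1,2\}$. This leaves open the use of a larger alphabet followed by a coding. The usual route to Problem K goes through the number $p(n)$ of factors of length $n$, which is $O(n)$ for an automatic word and $O(n^2)$ for a morphic one. Dekking \cite{De} conjectured that $\K$ contains every finite \emph{smooth} word, that is, every finite word that stays over $\{1,2\}$ under repeated run-length encoding. He showed that this amounts to the set of factors of $\K$ being stable under the exchange of the two letters. Cassaigne and Henry \cite{CH} recently proved that the number of smooth words of length $n$ is at least of order $n^{\log 3/\log(3/2)}$. Dekking's conjecture would therefore give a negative answer to Problem K. However, no superlinear lower bound seems to be known for the complexity of $\K$ itself.

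At first sight, Keane's conjecture says nothing about Problem K. An irrational frequency rules out automaticity \cite{Co72}, but the value $1/2$ is shared by the Thue--Morse sequence and by many other automatic words. We show that, for $\K$, the existence of the frequencies is already an obstruction.

\begin{thm}\label{thm:auto}
Assume that the letters of $\K$ have frequencies. Then $\K$ is not automatic. More generally, it is not generated by a morphism whose spectral radius is a Pisot number.
\end{thm}

Here the integers larger than one count as Pisot numbers. Since words generated by primitive morphisms have letter frequencies, we obtain an unconditional statement.

\begin{cor}\label{cor:prim}
The Kolakoski sequence is not the image under a coding of a fixed point of a primitive morphism whose spectral radius is a Pisot number. In particular, it is not generated by a primitive uniform morphism.
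\end{cor}

Our main result uses the value of the frequencies, and it holds over other alphabets too. Given distinct positive integers $a$ and $b$, let $\K_{a,b}$ denote the word over $\{a,b\}$ that begins with $a$ and coincides with the sequence of its run lengths. Thus $\K=\K_{1,2}$. When $a$ and $b$ have the same parity, $\K_{a,b}$ is morphic and has linear complexity (see \cite{Si,CH2}). In the other case, the analogue of Keane's conjecture forces the opposite behaviour.

\begin{thm}\label{thm:main}
Let $a$ and $b$ be positive integers of different parities. Assume that both letters occur in $\K_{a,b}$ with frequency $1/2$. Then the following hold.
\begin{itemize}
\item[(i)] The word $\K_{a,b}$ is not morphic.
\item[(ii)] It is not produced by a deterministic pushdown automaton, in any base.
\item[(iii)] Its complexity satisfies $\limsup_{n\to\infty} p(n)/n=+\infty$.
\item[(iv)] It has arbitrarily long factors that remain factors when the two letters are exchanged.
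\end{itemize}
\end{thm}

Keane's conjecture thus implies a negative answer to both parts of Problem K, together with a weak form of Dekking's conjecture. We stress that we do not solve Problem K unconditionally. The case that escapes our method is described in Section \ref{sec:end}.

The proofs rest on one observation. Run-length encoding sends a repeated factor of $\K_{a,b}$ to another repeated factor, and it divides all distances by roughly the mean value $\lambda$ of the letters. If the word contains enough long repetitions, this forces $\lambda$ to be an algebraic integer, which $(a+b)/2$ is not. Two classical ideas are involved. Overlapping repetitions with nearly equal shifts are the basis of several proofs of Cobham's theorem \cite{Co69}, such as that of Krebs \cite{Kr}. The use of a finitely generated group of return lengths is the standard way to prove that the expansion constant of a self-similar tiling is an algebraic integer \cite{Th}.

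Section \ref{sec:def} contains the definitions and the elementary properties of the words $\K_{a,b}$. In Section \ref{sec:crit} we establish two arithmetic criteria, from which Theorems \ref{thm:auto} and \ref{thm:main} are derived in Section \ref{sec:proofs}. Section \ref{sec:end} discusses what remains to be done.

\section{Kolakoski sequences, morphisms and pushdown automata}\label{sec:def}

Throughout, $a$ and $b$ are distinct positive integers and $B:=\max(a,b)$. We write $\K_{a,b}=k_1k_2\cdots$, and we let $p(n)$ denote the number of distinct factors of length $n$ of this word. The length of a finite word $U$ is denoted by $|U|$.

\subsection{Runs and repetitions}

Set $S(0):=0$ and $S(n):=k_1+\cdots+k_n$. The $n$-th run of $\K_{a,b}$ occupies the positions $S(n-1)+1,\ldots,S(n)$. It is made of the letter $a$ if $n$ is odd, and of the letter $b$ if $n$ is even. We call $z\geq1$ a \emph{run end} if $k_z\neq k_{z+1}$, that is, if $z=S(n)$ for some $n\geq 1$. Let $R(x)$ denote the number of run ends that are at most $x$.

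No run is longer than $B$, so any $B+1$ consecutive letters include both $a$ and $b$. In particular, there are never $B+1$ consecutive runs of length one. Hence:
\begin{equation}\label{eq:local}
\parbox{0.8\textwidth}{among any $B+2$ consecutive positions, at least one is a run end and at least one is not.}
\end{equation}

\begin{defn}
A \emph{repetition} is a triple of integers $(x,y,\ell)$, with $0\leq x<y$ and $\ell\geq1$, such that $k_{x+j}=k_{y+j}$ for $1\leq j\leq \ell$. We call $\ell$ its \emph{length} and $y-x$ its \emph{shift}.
\end{defn}

\begin{lem}\label{lem:derive}
Let $(x,y,\ell)$ be a repetition and set $\ell':=R(x+\ell-1)-R(x)-1$. If $\ell'\geq1$, then $(R(x)+1,R(y)+1,\ell')$ is a repetition.
\end{lem}

\begin{proof}
For $1\leq j\leq\ell-1$, the position $x+j$ is a run end if and only if $y+j$ is. There are $\ell'+1$ such values of $j$, so that
$$
S(R(x)+t)-x=S(R(y)+t)-y \qquad (1\leq t\leq \ell'+1).
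$$
Subtracting consecutive equalities gives $k_{R(x)+1+t}=k_{R(y)+1+t}$ for $1\leq t\leq\ell'$.
\end{proof}

We also need to know that $\K_{a,b}$ contains no high power. Carpi \cite{Ca} proved the much sharper result that $\K$ is cube-free. A crude bound is enough for us, and we include a proof valid for all alphabets.

\begin{lem}\label{lem:power}
Set $e:=3B+7$. A factor of $\K_{a,b}$ with period $q\geq 1$ has length less than $eq$. Consequently, every repetition $(x,y,\ell)$ satisfies $y-x>\ell/e$.
\end{lem}

\begin{proof}
Set $r:=2B+3$. We show that no factor of length $L:=eq-r$ has period $q$. Suppose that $k_{x+1}\cdots k_{x+L}$ is a counterexample with $q$ minimal.

For $x<z<x+L$, set $\varepsilon_z:=1$ if $z$ is a run end, and $\varepsilon_z:=0$ otherwise. These $L-1$ terms have period $q$, and we extend them to a $q$-periodic sequence. Since $L-1\geq q+B+2$, every block of $B+2$ consecutive terms of the extension already occurs among the original terms. By \eqref{eq:local}, each such block contains a $0$ and a $1$. In particular, the number $q'$ of ones in a period satisfies $0<q'<q$.

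Adding the next $r+1=2(B+2)$ terms to the original ones gives $eq$ terms, of which exactly $eq'$ are ones. At most $2B+2=r-1$ of these ones lie among the added terms. There are thus at least $eq'-r+1$ run ends strictly between $x$ and $x+L$. The gaps between consecutive run ends in this range form a factor of $\K_{a,b}$ of length at least $eq'-r$ and of period $q'$. This contradicts the minimality of $q$.

For the second assertion, note that $k_{x+1}\cdots k_{y+\ell}$ has period $y-x$.
\end{proof}

\subsection{Morphic words}

Let $\sigma$ be a non-erasing morphism over a finite alphabet $A$. Suppose that $\sigma(c_0)$ begins with the letter $c_0$ and has length at least two. Then the words $\sigma^n(c_0)$ converge to an infinite fixed point $\sigma^\omega(c_0)$. After shrinking $A$, we may and do assume that every letter occurs in it. If $\pi$ is a \emph{coding}, that is, a letter-to-letter map, we say that the word $\pi(\sigma^\omega(c_0))$ is \emph{morphic} and is \emph{generated by} $\sigma$. Allowing erasing morphisms gives the same class of words, and this class is stable under adding a finite prefix \cite[Chapter 7]{AS}.

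The \emph{incidence matrix} $M$ of $\sigma$ has as its $(c,d)$ entry the number of occurrences of $c$ in $\sigma(d)$. The \emph{spectral radius} of $\sigma$ is that of $M$, and $\sigma$ is \emph{primitive} if some power of $M$ has positive entries. A word is automatic in base $q$ if and only if it is generated by a morphism that maps each letter to a word of length $q$ \cite{Co72}. Such a morphism is called \emph{uniform}, and its spectral radius is $q$.

\subsection{Pushdown automata}

A deterministic pushdown automaton is a finite automaton equipped with a stack. As in \cite{ACL}, such a machine \emph{produces} the sequence $(u_n)_{n\geq1}$ in base $q$ if $u_n$ is a function of the state and of the top stack symbol reached after reading the base-$q$ digits of $n$, the most significant one first. We only need the following fact, established by Adamczewski, Cassaigne, and Le Gonidec in the proof of their theorem on pushdown automata \cite{ACL}.

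\medskip
\noindent{\bf Proposition ACL.} ---
\emph{If $(u_n)_{n\geq1}$ is produced in base $q\geq 2$ by a deterministic pushdown automaton, then there exist integers $1\leq n<n'$ such that $u_{nq^m+j}=u_{n'q^m+j}$ for all $m\geq0$ and $0\leq j<q^m$.}

\section{Two arithmetic criteria}\label{sec:crit}

We shall work under a hypothesis weaker than the existence of frequencies.

\begin{defn}
A real number $\lambda$ is a \emph{slope} of $\K_{a,b}$ if there are positive integers $N_i\to\infty$ such that
\begin{equation}\label{eq:slope}
\lim_{i\to\infty}\frac{S(\lfloor tN_i\rfloor)}{N_i}=\lambda t\qquad\text{for every } t>0 .
\end{equation}
\end{defn}

If the letter $a$ has frequency $f$, then $\lambda=fa+(1-f)b$ is a slope. Since any $B+1$ consecutive letters include both $a$ and $b$, every slope satisfies
\begin{equation}\label{eq:between}
\min(a,b)<\lambda<\max(a,b).
\end{equation}
In particular, $\lambda>1$.

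In the rest of this section, we fix a slope $\lambda$ and a sequence $(N_i)$ as in \eqref{eq:slope}. The function $S$ is increasing, and $S(R(x))\leq x<S(R(x)+1)$. Therefore, for nonnegative integers $x_i$,
\begin{equation}\label{eq:scale}
\frac{x_i}{N_i}\to\xi \quad\Longrightarrow\quad \frac{S(x_i)}{N_i}\to\lambda\xi \ \text{ and }\ \frac{R(x_i)}{N_i}\to\frac{\xi}{\lambda}\,\cdot
\end{equation}

\subsection{Limit repetitions}

\begin{defn}
A triple of real numbers $\rho=(\xi,\eta,\mu)$, with $\mu>0$, is a \emph{limit repetition} if there are repetitions $\rho_i$, defined for all large $i$, such that $\rho_i/N_i\to\rho$. Its \emph{length} is $\mu$ and its \emph{shift} is $\eta-\xi$.
\end{defn}

Replacing $(N_i)$ by a subsequence preserves \eqref{eq:slope} and all the limit repetitions. We shall do this freely. By Lemma \ref{lem:power}, every limit repetition satisfies
\begin{equation}\label{eq:shift}
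\eta-\xi\geq\mu/e>0 .
\end{equation}

\begin{lem}\label{lem:scale}
If $\rho$ is a limit repetition, then so is $\lambda^{-1}\rho$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:derive} to the repetitions $\rho_i$ and use \eqref{eq:scale}. The new lengths $\ell_i'$ satisfy $\ell'_i/N_i\to\mu/\lambda>0$, so they are positive for large $i$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $\rho$ be a limit repetition. There exists $\delta>0$ such that $t\rho$ is not a limit repetition when $0<|t-1|<\delta$.
\end{lem}

\begin{proof}
Write $\rho=(\xi,\eta,\mu)$. Take $t\neq1$ so close to $1$ that the intervals $[\xi,\xi+\mu]$ and $[t\xi,t(\xi+\mu)]$ meet in an interval of length $\nu\geq\mu/2$. Suppose that $t\rho$ is a limit repetition.

Let $\rho_i$ and $\rho_i'$ be repetitions with $\rho_i/N_i\to\rho$ and $\rho_i'/N_i\to t\rho$, and let $s_i$ and $s_i'$ be their shifts. The first occurrences of the two repeated factors overlap in a range of positions $z_i+1,\ldots,z_i+n_i$, where $n_i/N_i\to\nu$. Thus
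$$
k_{z_i+s_i+j}=k_{z_i+j}=k_{z_i+s_i'+j}\qquad(1\leq j\leq n_i).
$$
Moreover, $|s_i-s_i'|/N_i$ tends to $|t-1|(\eta-\xi)$, which is positive by \eqref{eq:shift}. For large $i$, we have therefore found a repetition of length $n_i$ and of shift $|s_i-s_i'|$. Lemma \ref{lem:power} gives
$$
|t-1|(\eta-\xi)\geq\frac{\mu}{2e}\,,
$$
and this fails when $t$ is close enough to $1$.
\end{proof}

\subsection{Repetitions in geometric progression}

\begin{defn}
Let $\theta>1$. A \emph{geometric family of ratio $\theta$} is a sequence of repetitions $(\rho_m)$ for which there are positive real numbers $L_m$ such that $L_{m+1}/L_m\to\theta$ and $\rho_m/L_m$ converges to a triple with positive last coordinate.
\end{defn}

\begin{prop}\label{prop:geom}
Let $\lambda$ be a slope of $\K_{a,b}$. If $\K_{a,b}$ has a geometric family of ratio $\theta$, then $\lambda^v=\theta^u$ for some positive integers $u$ and $v$.
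\end{prop}

\begin{proof}
Let $m_i$ be the least index such that $L_{m_i}\geq N_i$. Then $m_i\to\infty$, and $1\leq L_{m_i}/N_i\leq2\theta$ for large $i$. Passing to a subsequence, we may assume that $L_{m_i}/N_i$ converges. Then $\rho_{m_i}/N_i$ converges to a limit repetition $\rho$, and
$$
\rho_{m_i+u}/N_i\to\theta^u\rho \qquad\text{for every } u\in\mathbb Z .
$$
By Lemma \ref{lem:scale}, the triple $\theta^u\lambda^{-v}\rho$ is a limit repetition for all integers $u$ and all integers $v\geq0$. If $\log\lambda/\log\theta$ were irrational, the numbers $\theta^u\lambda^{-v}$ with $v\geq1$ would come arbitrarily close to $1$ without being equal to it. This would contradict Lemma \ref{lem:rigid}. Hence $\log\lambda/\log\theta$ is rational, and it is positive since $\lambda>1$.
\end{proof}

\subsection{Linear complexity}

Linear complexity provides repetitions at all scales, but it gives no control on their relative positions. In this case we use the Rauzy graphs instead.

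\begin{prop}\label{prop:linear}
Let $\lambda$ be a slope of $\K_{a,b}$. If $p(n)=O(n)$, then $\lambda$ is an algebraic integer.
\end{prop}

\begin{proof}
Let $C$ be a positive integer such that $p(n)\leq Cn$ for all $n\geq1$.

\medskip
\emph{Step 1. After passing to a subsequence, there is a finite set $\Gamma$ of positive real numbers such that the shift of every limit repetition of length at least $1$ is a sum of elements of $\Gamma$.}

The differences $p(n+1)-p(n)$ are nonnegative, and their sum over the range $\lceil N_i/4\rceil\leq n<\lfloor N_i/2\rfloor$ is at most $CN_i/2$. For large $i$, we can thus choose an integer $n_i$ with
$$
N_i/4\leq n_i\leq N_i/2\qquad\text{and}\qquad p(n_i+1)-p(n_i)\leq3C .
$$
Let $G_i$ be the Rauzy graph of order $n_i$. Its vertices are the factors of length $n_i$, and each factor of length $n_i+1$ gives an edge from its prefix to its suffix. Reading $\K_{a,b}$ traces a walk through all the edges, so the underlying undirected multigraph is connected. Its cycle space over $\mathbb F_2$ therefore has dimension
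$$
p(n_i+1)-p(n_i)+1\leq3C+1 .
$$
Distinct simple directed cycles have distinct edge sets. Hence $G_i$ has at most $2^{3C+1}$ simple directed cycles.

Let $q$ be the length of such a cycle. Clearly $q\leq p(n_i)\leq CN_i$. Following the cycle from one of its vertices $W$ gives a word of length $n_i+q$ that begins and ends with $W$. So $W$ has period $q$, and Lemma \ref{lem:power} yields $q>n_i/e\geq N_i/(4e)$.

The cycle lengths divided by $N_i$ thus form a set of bounded cardinality in the interval $[1/(4e),C]$. After passing to a subsequence, these sets converge to a finite subset $\Gamma$ of this interval.

Now let $(\xi,\eta,\mu)$ be a limit repetition with $\mu\geq1$, coming from repetitions $(x_i,y_i,\ell_i)$. For large $i$ we have $\ell_i\geq n_i$. The factors of length $n_i$ that start at the positions $x_i+1,\ldots,y_i+1$ then form a closed directed walk of length $y_i-x_i$ in $G_i$. This walk decomposes into simple directed cycles. The number of these cycles is at most $4e(y_i-x_i)/N_i$, which is bounded. Letting $i$ tend to infinity, we find that $\eta-\xi$ is a sum of elements of $\Gamma$.

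\medskip
\emph{Step 2. Long geometric progressions of shifts.}

Let $n\geq1$. Two of the factors of length $n$ that start at the positions $1,\ldots,Cn+1$ are equal. Hence there is a repetition $(x,y,n)$ with $y\leq Cn$. We apply this with $n=\lfloor\lambda^JN_i\rfloor$, for every positive integer $J$, and we pass to a diagonal subsequence. For each $J$, we obtain a limit repetition of length $\lambda^J$ and of shift $s_J\lambda^J$, where $0<s_J\leq C$.

By Lemma \ref{lem:scale}, there is a limit repetition of length $\lambda^j$ and of shift $s_J\lambda^j$ for each integer $j$ with $0\leq j\leq J$. Let $\Sigma$ be the additive semigroup generated by $\Gamma$. Step 1 gives
\begin{equation}\label{eq:semigroup}
s_J\lambda^j\in\Sigma\qquad(0\leq j\leq J).
\end{equation}

\medskip
\emph{Step 3. Conclusion.}

Taking $j=0$ in \eqref{eq:semigroup}, we see that all the numbers $s_J$ lie in the finite set $\Sigma\cap(0,C]$. Some value $s>0$ is thus taken for infinitely many $J$, and then $s\lambda^j\in\Sigma$ for all $j\geq0$. It follows that $s\,\mathbb Z[\lambda]$ is a subgroup of the additive group generated by the finite set $\Gamma$. Therefore $\mathbb Z[\lambda]$ is a finitely generated $\mathbb Z$-module, which means that $\lambda$ is an algebraic integer.
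\end{proof}

\section{Proof of Theorems \ref{thm:auto} and \ref{thm:main}}\label{sec:proofs}

\subsection{The slope of a morphic Kolakoski sequence}

Both theorems depend on the next result. The repetitions used in its proof, which come from two occurrences of a letter of maximal growth, are those of \cite{ACL} and of the thesis of J.~Albert cited there.

\begin{prop}\label{prop:morphic}
Suppose that $\K_{a,b}$ is generated by a morphism with spectral radius $\theta$, and let $\lambda$ be a slope of $\K_{a,b}$. Then $\theta>1$, the number $\lambda$ belongs to $\mathbb Q(\theta)$, and $\lambda^v=\theta^u$ for some positive integers $u$ and $v$. In particular, $\lambda$ is an algebraic integer.
\end{prop}

\begin{proof}
Write $\K_{a,b}=\pi(\sigma^\omega(c_0))$ as in Section \ref{sec:def}, and let $M$ be the incidence matrix of $\sigma$.

We first prove that $\theta>1$. Call a letter $c$ \emph{growing} if $|\sigma^n(c)|\to\infty$. The letter $c_0$ is growing. Consider the directed graph on the growing letters with an edge from $c$ to $d$ when $d$ occurs in $\sigma(c)$. Every vertex has an outgoing edge. Let $\mathcal C$ be a strongly connected component that no edge leaves. The submatrix of $M$ indexed by $\mathcal C$ is irreducible, and its column sums are at least $1$. If one of these sums is at least $2$, the Perron--Frobenius theorem gives $\theta>1$.

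Otherwise, the image of each letter of $\mathcal C$ contains exactly one growing letter. Then there exist $d\in\mathcal C$ and $h\geq1$ such that $\sigma^h(d)=XdY$, where $X$ and $Y$ contain no growing letter. Since $d$ is growing, $XY$ is not empty. The sequences $(\sigma^{hn}(X))_n$ and $(\sigma^{hn}(Y))_n$ take finitely many values, so they are eventually periodic. Hence the words
$$
\sigma^{hn}(d)=\sigma^{h(n-1)}(X)\cdots\sigma^h(X)\,X\,d\,Y\,\sigma^h(Y)\cdots\sigma^{h(n-1)}(Y)
$$
contain arbitrarily high powers of a nonempty word. Their images under $\pi$ are factors of $\K_{a,b}$, which contradicts Lemma \ref{lem:power}. Thus $\theta>1$.

\medskip
It is enough to prove the remaining assertions for a power of $\sigma$. The eigenvalues of maximal modulus of a nonnegative matrix differ from its spectral radius by roots of unity. We may therefore assume that $\theta$ is the only eigenvalue of $M$ of modulus $\theta$.

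Let $\Pi$ be the spectral projector onto the generalized eigenspace of $\theta$. It is a polynomial in $M$ with coefficients in $\mathbb Q(\theta)$. Let $r$ be the largest integer such that $(M-\theta I)^r\Pi\neq0$, and set $L_m:=m^r\theta^m$ for $m\geq 1$. Then
$$
\frac{M^m}{L_m}\longrightarrow P:=\frac{(M-\theta I)^r\,\Pi}{r!\,\theta^r}\,\cdot
$$
The matrix $P$ is nonzero and nonnegative, and its entries lie in $\mathbb Q(\theta)$. For each finite word $U$, the limit
$$
w(U):=\lim_{m\to\infty}\frac{|\sigma^m(U)|}{L_m}
$$
therefore exists. The function $w$ is nonnegative, additive under concatenation, and not identically zero. It satisfies $w(\sigma(U))=\theta w(U)$. Every letter occurs in some $\sigma^n(c_0)$, so $w(c_0)>0$. It follows that $w(\sigma^n(c_0))=\theta^nw(c_0)$ tends to infinity.

Consequently, some letter $d$ with $w(d)>0$ occurs twice in $\sigma^\omega(c_0)$. Let $UdVd$ be a prefix of this fixed point. Its images under the powers of $\sigma$ are prefixes too, so the triples
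$$
\bigl(|\sigma^m(U)|,\ |\sigma^m(UdV)|,\ |\sigma^m(d)|\bigr)\qquad(m\geq1)
$$
form a geometric family of ratio $\theta$. Proposition \ref{prop:geom} gives $\lambda^v=\theta^u$ for some positive integers $u$ and $v$. As $\theta$ is an algebraic integer, so is $\lambda$.

\medskip
Finally, set $n_m:=|\sigma^m(c_0)|$. Then
$$
\frac{S(n_m)}{n_m}=\frac{\sum_c\pi(c)\,(M^m)_{c,c_0}}{\sum_c(M^m)_{c,c_0}}
\longrightarrow\frac{\sum_c\pi(c)\,P_{c,c_0}}{\sum_cP_{c,c_0}}\in\mathbb Q(\theta),
$$
the last denominator being $w(c_0)>0$. With the indices $m_i$ of the proof of Proposition \ref{prop:geom}, the ratio $n_{m_i}/N_i$ has a positive limit. By \eqref{eq:scale}, $S(n_{m_i})/n_{m_i}$ tends to $\lambda$. Hence $\lambda\in\mathbb Q(\theta)$.
\end{proof}

\begin{exam}
Both rational and irrational slopes occur when $a$ and $b$ have the same parity. The word $\K_{2,4}$ is automatic in base $3$ and has slope $3$ (see \cite{Si}). The word $\K_{3,1}$ is generated by a primitive morphism, and its slope is the Pisot number $2.2055\ldots$, the real root of $X^3-2X^2-1$ (see \cite{BS}).
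\end{exam}

\subsection{Proof of Theorem \ref{thm:auto}}

We prove slightly more: if $\K=\K_{1,2}$ is generated by a morphism whose spectral radius $\theta$ is a Pisot number, then $\K$ has no slope. Suppose that $\lambda$ is a slope. By Proposition \ref{prop:morphic}, it is an algebraic integer in $\mathbb Q(\theta)$, and $\lambda^v=\theta^u$ with $u,v\geq1$.

If $\theta$ is an integer, as in the automatic case, then $\lambda$ is a rational integer. This is impossible, since $1<\lambda<2$ by \eqref{eq:between}.

In general, every embedding of $\mathbb Q(\theta)$ in $\mathbb C$ other than the identity sends $\theta$ into the open unit disc. Since $\lambda^v=\theta^u$, it does the same to $\lambda$. So $\lambda$ is a Pisot number. Chv\'atal \cite{Ch} proved that each letter of $\K$ has upper density less than $0.50084$, whence
$$
1.49916\leq\lambda\leq1.50084 .
$$
On the other hand, Dufresnoy and Pisot \cite{DP} determined all the Pisot numbers below the golden ratio (see also \cite{Be}). The fourth smallest is $1.46557\ldots$, a root of $X^3-X^2-1$. The fifth is $1.50159\ldots$, a root of $X^6-X^5-X^4+X^2-1$. No Pisot number lies between them, and we reach a contradiction. \qed

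\begin{proof}[Proof of Corollary \ref{cor:prim}]
A fixed point of a primitive morphism has letter frequencies \cite[Chapter 8]{AS}, and so does its image under a coding. Theorem \ref{thm:auto} then applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By assumption, $\lambda:=(a+b)/2$ is a slope of $\K_{a,b}$. Since $a+b$ is odd, $\lambda$ is not an algebraic integer. This is all that we shall use.

\medskip
Assertion (i) follows from Proposition \ref{prop:morphic}, and assertion (iii) from Proposition \ref{prop:linear}.

\medskip
To prove (ii), suppose that $\K_{a,b}$ is produced in base $q$ by a deterministic pushdown automaton. Let $n<n'$ be given by Proposition ACL. The triples
$$
(nq^m-1,\ n'q^m-1,\ q^m)\qquad(m\geq0)
$$
form a geometric family of ratio $q$. By Proposition \ref{prop:geom}, we have $\lambda^v=q^u$ for some positive integers $u$ and $v$. Then $\lambda$ is an algebraic integer, a contradiction.

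\medskip
It remains to prove (iv). Fix an integer $\ell\geq B(B+1)$. Any $B+1$ consecutive letters include one that is at least $2$, so any $\ell$ consecutive letters have sum at least $\ell+B$. We claim that some repetition of length $\ell$ has odd shift.

Assume the contrary, and set $W_n:=k_n\cdots k_{n+\ell-1}$. The word $W_n$ then determines the parity of $n$. It thus determines both the lengths and the letters of the runs of index $n,\ldots,n+\ell-1$. These runs form a factor of length at least $\ell+B$ starting at position $S(n-1)+1$. Hence $W_n$ determines $W_m$ for all $m$ with $S(n-1)<m\leq S(n)$. The formula
$$
\sigma(W_n):=W_{S(n-1)+1}\cdots W_{S(n)}
$$
therefore defines a non-erasing morphism on the finite alphabet $\{W_n : n\geq1\}$, and this morphism fixes the infinite word $W_1W_2\cdots$.

If $a\geq2$, this infinite word is $\sigma^\omega(W_1)$. If $a=1$, then $S(1)=1$ and $k_2\geq2$, so it is $W_1\sigma^\omega(W_2)$. In both cases, mapping each $W_n$ to its first letter shows that $\K_{a,b}$ is morphic. This contradicts (i) and proves the claim.

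Let $(x,y,\ell)$ be a repetition with odd shift. The runs of index $x+1,\ldots,x+\ell$ and those of index $y+1,\ldots,y+\ell$ have the same lengths and opposite letters. They form two factors of length at least $\ell$, each obtained from the other by exchanging $a$ and $b$. Since $\ell$ is arbitrarily large, (iv) follows. \qed

\section{Concluding remarks}\label{sec:end}

\subsection{An unconditional form of the results}

Our proofs use only the existence of a slope. They therefore show that a positive answer to Problem K would require the letter counts of $\K$ to misbehave at \emph{every} large scale.

\begin{prop}\label{prop:osc}
Let $S(n)$ be the sum of the first $n$ letters of $\K=\K_{1,2}$.
\begin{itemize}
\item[(i)] If $\K$ is automatic, there exist $A>1$ and $\delta>0$ such that, for every large $N$, the ratio $S(n)/n$ varies by at least $\delta$ on the interval $[N,AN]$.
\item[(ii)] Suppose that $\K$ is morphic, or is produced by a deterministic pushdown automaton, or satisfies $p(n)=O(n)$. Then there exist $A>1$ and $\delta>0$ such that, for every large $N$, some integer $n\in[N,AN]$ satisfies $|S(n)/n-3/2|\geq\delta$.
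\end{itemize}
\end{prop}

\begin{proof}
Suppose that the conclusion of (i) fails. For each $i\geq2$, there is then an integer $T_i\geq i$ such that $S(n)/n$ varies by less than $1/i$ on $[T_i,i^2T_i]$. Set $N_i:=iT_i$, and pass to a subsequence along which $S(N_i)/N_i$ tends to a limit $\lambda$. Then \eqref{eq:slope} holds, so $\K$ has a slope. By the proof of Theorem \ref{thm:auto}, it is not automatic.

If the conclusion of (ii) fails, the same construction shows that $3/2$ is a slope. The proof of Theorem \ref{thm:main} then excludes each of the three hypotheses.
\end{proof}

\subsection{What is still missing}

To prove that $\K$ is not automatic, it would now suffice to find intervals $[N,AN]$, with $A$ and $N$ arbitrarily large, on which $S(n)/n$ varies arbitrarily little. We do not know how to do this. Bounds such as Chv\'atal's show that the oscillations of $S(n)/n$ are small, but the constant $\delta$ in Proposition \ref{prop:osc} depends on the automaton.

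For general morphisms there is a second gap. Even if the frequencies exist, Proposition \ref{prop:morphic} does not exclude a slope that is an algebraic integer very close to $3/2$ and has other conjugates on or outside the unit circle.

\begin{thebibliography}{99}

\bibitem{ACL} B. Adamczewski, J. Cassaigne, and M. Le Gonidec, On the computational complexity of algebraic numbers: the Hartmanis--Stearns problem revisited, \emph{Trans. Amer. Math. Soc.} 373 (2020), 3085--3115; arXiv:1601.02771.

\bibitem{AMF} J.-P. Allouche and M. Mend\`es France, Automata and automatic sequences, in \emph{Beyond Quasicrystals}, Springer, 1995; arXiv:2212.08857.

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{Automatic Sequences: Theory, Applications, Generalizations}, Cambridge University Press, 2003.

\bibitem{ASY} J.-P. Allouche, J. Shallit, and R. Yassawi, How to prove that a sequence is not automatic, \emph{Expo. Math.} 40 (2022), 1--22.

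\bibitem{BS} M. Baake and B. Sing, Kolakoski-$(3,1)$ is a (deformed) model set, \emph{Canad. Math. Bull.} 47 (2004), 168--190.

\bibitem{Be} M.-J. Bertin, A. Decomps-Guilloux, M. Grandet-Hugot, M. Pathiaux-Delefosse, and J.-P. Schreiber, \emph{Pisot and Salem Numbers}, Birkh\"auser, 1992.

\bibitem{Ca} A. Carpi, On repeated factors in $C^\infty$-words, \emph{Inform. Process. Lett.} 52 (1994), 289--294.

\bibitem{CH} J. Cassaigne and R. Henry, The complexity of smooth words over binary alphabets, arXiv:2603.10733.

\bibitem{CH2} J. Cassaigne and R. Henry, Smooth sequences over two letters of same parity, arXiv:2611.38850.

\bibitem{Ch} V. Chv\'atal, Notes on the Kolakoski sequence, DIMACS Technical Report 93-84.

\bibitem{Co69} A. Cobham, On the base-dependence of sets of numbers recognizable by finite automata, \emph{Math. Systems Theory} 3 (1969), 186--192.

\bibitem{Co72} A. Cobham, Uniform tag sequences, \emph{Math. Systems Theory} 6 (1972), 164--192.

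\bibitem{CKL} K. Culik II, J. Karhum\"aki, and A. Lepist\"o, Alternating iteration of morphisms and the Kolakovski sequence, in \emph{Lindenmayer Systems}, Springer, 1992, 93--106.

\bibitem{De} F. M. Dekking, What is the long range order in the Kolakoski sequence?, in \emph{The Mathematics of Long-Range Aperiodic Order}, Kluwer, 1997, 115--125.

\bibitem{DP} J. Dufresnoy and Ch. Pisot, \'Etude de certaines fonctions m\'eromorphes born\'ees sur le cercle unit\'e. Application \`a un ensemble ferm\'e d'entiers alg\'ebriques, \emph{Ann. Sci. \'Ecole Norm. Sup.} 72 (1955), 69--92.

\bibitem{Ke} M. S. Keane, Ergodic theory and subshifts of finite type, in \emph{Ergodic Theory, Symbolic Dynamics, and Hyperbolic Spaces}, Oxford University Press, 1991, 35--70.

\bibitem{Ko} W. Kolakoski, Self generating runs, Problem 5304, \emph{Amer. Math. Monthly} 72 (1965), 674.

\bibitem{Kr} T. J. P. Krebs, A more reasonable proof of Cobham's theorem, \emph{Internat. J. Found. Comput. Sci.} 32 (2021), 203--207.

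\bibitem{MWW} A. C. Mitchell, J. J. Walton, and M. F. Whittaker, Self-similarity and chain mixing of the full Kolakoski shift, arXiv:2611.06878.

\bibitem{Ol} R. Oldenburger, Exponent trajectories in symbolic dynamics, \emph{Trans. Amer. Math. Soc.} 46 (1939), 453--466.

\bibitem{Si} B. Sing, More Kolakoski sequences, \emph{Integers} 11B (2011); arXiv:1009.4061.

\bibitem{Th} W. P. Thurston, \emph{Groups, Tilings and Finite State Automata}, AMS Colloquium Lecture Notes, 1989.

\end{thebibliography}

\end{document}
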